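# A short martingale proof of the law of the maximal local time of skew Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Salminen found the law of the spatial maximum of the local time of skew Brownian motion. We give a short proof from Itô's formula. Four martingales and the product rule give the law at an exponential time, and a residue calculation gives it at a fixed time. We assume no Ray–Knight theorem, no excursion theory, and no special case of the result. The proof corrects a factor of 2 in the fixed-time series, and its probabilistic part applies unchanged to Walsh's Brownian motion.

## 1. The theorem and earlier work

Let $X$ be skew Brownian motion with parameter $\beta$, started at $0$. Thus [6]

$$
X_t=W_t+(2\beta-1)\ell(t,0),\qquad 
\ell(t,y)=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}\int_0^t\mathbf 1_{\{|X_s-y|<\varepsilon\}}\,ds,
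$$

where $W$ is a Brownian motion. Put $M_t=\sup_{y\in\mathbb R}\ell(t,y)$. Since $-X$ has parameter $1-\beta$, we may assume $1/2\le\beta\le1$.

Let $I_0,J_0,J_1$ be the usual Bessel functions, and let $j_1<j_2<\cdots$ be the positive zeros of $J_0$. Set $b=(1-\beta)/\beta$ and

$$
\begin{aligned}
S(w)&=\frac12\int_0^1\big\{\sin((1-bu)w)J_0(uw)+b\sin((1-u)w)J_0(buw)\big\}\,du,\\
C(w)&=\frac12\int_0^1\big\{\cos((1-bu)w)J_0(uw)+b\cos((1-u)w)J_0(buw)\big\}\,du.
\end{aligned}
$$

These are the functions $J_1(\beta,w)$ and $J_0(\beta,w)$ of [3].

**Theorem** (Borodin–Salminen [3, Theorems 4.2 and 4.3]). *Let $h>0$.*

*(a) Let $\tau$ be exponential with rate $\lambda>0$ and independent of $X$. With $x=h\sqrt{\lambda/2}$,*

$$
\mathbf P(M_\tau>h)=\frac{x}{\sinh^2x\;I_0(x)}\int_0^1\big\{\sinh((1-bu)x)I_0(ux)+b\sinh((1-u)x)I_0(bux)\big\}\,du. \tag{1}
$$

*(b) For every $t>0$,*

$$
\mathbf P(M_t\le h)=4\sum_{k\ge1}\frac{S(j_k)}{\sin^2j_k\;J_1(j_k)}\,e^{-2j_k^2t/h^2}+4\sum_{k\ge1}A(\pi k)\,e^{-2\pi^2k^2t/h^2}, \tag{2}
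$$

*where both series converge absolutely and*

$$
A(w)=\frac{4tw\,S(w)}{h^2J_0(w)}-\frac{\sin((2-1/\beta)w)}{2w}-\frac{C(w)}{J_0(w)}+\frac{S(w)}{wJ_0(w)}-\frac{S(w)J_1(w)}{J_0(w)^2}.
$$

In the arXiv version of [3], whose numbering I use, the second term of $A$ has denominator $w$ instead of $2w$. This term vanishes in (2) when $\beta=1/2$ or $\beta=1$. For all other $\beta$ the factor 2 is necessary; see Section 6.

### Earlier work

The case of standard Brownian motion is due to Borodin; see also Csáki, Földes and Salminen [4]. The formulas for $\beta=1/2$ and $\beta=1$ are 1.1.11.2, 1.1.11.4, 3.1.11.2 and 3.1.11.4 in [2].

For general $\beta$, the only proof I know is that of [3]. It has four stages.

1. It proves a Ray–Knight theorem conditionally on $X_\tau$. This involves checking the spatial Markov property in several cases, computing Laplace transforms of transition functions, and identifying three generators.
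2. It derives boundary value problems for general integral functionals of local time, through a parabolic equation and an approximation argument. For the barrier at $h$ it refers to an analogous proof in a book of Borodin.
3. It solves those problems and evaluates the resulting hyperbolic integrals.
4. It inverts the Laplace transform by summing residues.

### What is new

The contribution is a shorter, complete proof.

- Stage 1 is replaced by one unconditioned identity, Lemma 1. We never need to verify a spatial Markov property or compute a transition function.
- Stage 2 is replaced by optional stopping at the barrier.
- Stage 3 is replaced by one observation: differentiating the equation for the squared Bessel process of dimension 0 produces the inhomogeneous equation needed in dimension 2. This supplies its solution and makes the hyperbolic terms an exact derivative.
- Stage 4 is retained, in a variable that makes each double residue a single derivative. We include the contour estimate, which is not given in [3].

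The tools are classical. Lemma 1 is a form of Ray's theorem [10], for which see also Biane and Yor [1] and Marcus and Rosen [8]. Proving such theorems by matching Laplace functionals is a standard idea. Our version combines the exponential martingale of Pitman and Yor [9] with Kac's formula, in the spirit of Jeanblanc, Pitman and Yor [7]. Both computations are done in full below.

## 2. Notation and standard facts

Put $p_1=\beta$ and $p_2=1-\beta$. Split a function $g$ on $\mathbb R$ into its two halves $g_1(y)=g(y)$ and $g_2(y)=g(-y)$, $y>0$, extended to $y=0$ by continuity. Let $\ell_1,\ell_2$ be the halves of $\ell(\tau,\cdot)$. The indices $i,m$ range over $\{1,2\}$.

We use three textbook facts [11, §VI.1 and §XI.1].

**(A)** The function $\ell(t,\cdot)$ is the occupation density of $X$ up to time $t$. It is continuous off $0$, and $\ell(t,0)$ is the mean of its one-sided limits at $0$. So $\ell_i$ belongs to $\Omega=C([0,\infty),[0,\infty))$, and $M_\tau=\max_i\sup\ell_i$.

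**(B)** Suppose $g$ is continuous, $g_i\in C^2[0,\infty)$, and $\sum_ip_ig_i'(0)=0$. Then $g(X_t)-\frac12\int_0^tg''(X_s)\,ds$ is a continuous local martingale. This is the Itô–Tanaka formula, in which the coefficient of $d\ell(t,0)$ is $\sum_ip_ig_i'(0)$.

**(C)** For $a\ge0$ and $0\le z\le\infty$, the equation

$$
dZ_y=2\sqrt{Z_y}\,dB_y+2\cdot\mathbf 1_{\{y<z\}}\,dy,\qquad Z_0=a,
$$

with $B$ a Brownian motion, has a unique nonnegative solution. It is a squared Bessel process of dimension 2 until time $z$, and of dimension 0 afterwards. Write $\mathbf Q_{a,z}$ for its law and expectation. If $z<\infty$, then $Z$ is eventually $0$. If $z=\infty$, it is the squared modulus of a planar Brownian motion, and hence unbounded.

Finally, define

$$
\mathcal E_y=\exp\Big(-\lambda\int_0^yZ_u\,du\Big),\qquad 
\nu_{a,z}(F)=\mathbf Q_{a,z}[\mathcal E_\infty F(Z)].
$$

## 3. An identity for the local time profile

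**Lemma 1.** *For continuous $\kappa\ge0$ on $\mathbb R$ and Borel $F_m\ge0$ on $\Omega$,*

$$
\mathbf E\Big[\kappa(X_\tau)\prod_mF_m(\ell_m)\Big]
=\lambda\sum_i2p_i\int_0^\infty\!\!\int_0^\infty\kappa_i(z)\,\nu_{2p_iv,z}(F_i)\prod_{m\ne i}\nu_{2p_mv,0}(F_m)\,dz\,dv. \tag{3}
$$

*Proof.* By monotone convergence, assume that $\kappa$ has compact support. Each side integrates $\prod_mF_m$ against a measure on $\Omega^2$, and finite measures there are determined by their Laplace functionals. So it suffices to show that the two sides are equal and finite when

$$
F_m(\omega)=\exp\Big(-\int_0^\infty f_m(y)\omega(y)\,dy\Big),
$$

with $f_m\ge0$ continuous and compactly supported.

Put $q_i=\lambda+f_i$. Take the solution of $\varphi_i''=2q_i\varphi_i$ that equals $e^{-y\sqrt{2\lambda}}$ for large $y$. As we solve backwards, convexity keeps it positive with negative derivative. Normalize it so that $\varphi_i(0)=1$. Then $r_i=-\varphi_i'/\varphi_i$ is positive and satisfies $r_i'=r_i^2-2q_i$.

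*The right side.* Under $\mathbf Q_{a,z}$, with $z<\infty$, set

$$
N_y=\frac1{\varphi_i(y\wedge z)}\exp\Big(-\frac12r_i(y)Z_y-\int_0^yq_i(u)Z_u\,du\Big).
$$

Itô's formula and the equation for $r_i$ give $dN_y=-r_i(y)N_y\sqrt{Z_y}\,dB_y$. Since $0\le N\le1/\varphi_i(z)$, the process $N$ is a bounded martingale. Since $Z$ is eventually $0$, the equality $\mathbf Q_{a,z}[N_\infty]=N_0$ reads

$$
\nu_{a,z}(F_i)=\varphi_i(z)\,e^{-ar_i(0)/2}. \tag{4}
$$

Integrating over $v$, we find that the right side of (3) is

$$
c=\frac{2\lambda\sum_ip_i\int_0^\infty\kappa_i\varphi_i}{\sum_ip_ir_i(0)}.
$$

*The left side.* Take the solution of $\frac12u_i''-q_iu_i=-\lambda\kappa_i$ that vanishes for large $y$. Subtract a multiple of $\varphi_i$ to arrange that $u_i(0)=0$. The Wronskian $u_i'\varphi_i-u_i\varphi_i'$ vanishes for large $y$ and has derivative $-2\lambda\kappa_i\varphi_i$. Hence $u_i'(0)=2\lambda\int_0^\infty\kappa_i\varphi_i$.

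The functions $g_i=u_i+c\varphi_i$ are therefore the halves of a bounded continuous function $g$ with $g(0)=c$ and $\sum_ip_ig_i'(0)=0$. Let $q$ have halves $q_i$, and put $D_t=\exp(-\int_0^tq(X_s)\,ds)\le e^{-\lambda t}$. By (B),

$$
D_t\,g(X_t)+\lambda\int_0^tD_s\,\kappa(X_s)\,ds
$$

is a bounded martingale. Letting $t\to\infty$ gives $c=\lambda\,\mathbf E\int_0^\infty D_s\kappa(X_s)\,ds$. By (A) and the independence of $\tau$, this is the left side of (3). ∎

## 4. The law at an exponential time

Put $\mu=\sqrt{\lambda/2}$ and $\Gamma=\{\omega\in\Omega:\sup\omega\le h\}$. Define

$$
R(a)=\frac{\sinh(\mu(h-a))}{\sinh(\mu h)},\qquad 
K(a)=\frac{\mu}{\sinh(\mu h)}\,\frac{I_0(\mu a)}{I_0(\mu h)}.
$$

**Lemma 2.** *For $0\le a\le h$,*

$$
\nu_{a,0}(\Gamma)=R(a),\qquad \lambda\int_0^\infty\nu_{a,z}(\Gamma)\,dz=-R'(a)-K(a).
$$

*Proof.* Let $H=\inf\{y:Z_y>h\}$, so that $\Gamma=\{H=\infty\}$. We have

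$$
2aR''-\lambda aR=0,\qquad R(0)=1,\qquad R(h)=0. \tag{5}
$$

So under $\mathbf Q_{a,0}$, the process $\mathcal E_{y\wedge H}R(Z_{y\wedge H})$ is a bounded martingale with limit $\mathcal E_\infty\mathbf 1_\Gamma$. This proves the first formula.

The first formula and the Markov property of $Z$ at time $z$ give

$$
\nu_{a,z}(\Gamma)=\mathbf Q_{a,\infty}[\mathcal E_zR(Z_z);\ z\le H]. \tag{6}
$$

Let $\mathcal L=2a\,\partial_a^2+2\,\partial_a-\lambda a$. Differentiating the equation in (5) gives $\mathcal LR'=\lambda R$, and Bessel's equation gives $\mathcal LK=0$. Also $K(h)=-R'(h)$. Thus $U=-R'-K$ satisfies

$$
\mathcal LU=-\lambda R,\qquad U(h)=0.
$$

By Itô's formula,

$$
U(a)=\mathbf Q_{a,\infty}\Big[\mathcal E_{y\wedge H}U(Z_{y\wedge H})+\lambda\int_0^{y\wedge H}\mathcal E_zR(Z_z)\,dz\Big].
$$

Let $y\to\infty$. Since $H<\infty$ almost surely, the first term tends to $0$ by bounded convergence. By monotone convergence and (6), the second tends to $\lambda\int_0^\infty\nu_{a,z}(\Gamma)\,dz$. ∎

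**Proof of part (a).** Take $\kappa=1$ and $F_m=\mathbf 1_\Gamma$ in (3). Only $v\le v_*:=h/(2\max_ip_i)$ contributes, since otherwise one of the paths starts above $h$. By Lemma 2,

$$
\mathbf P(M_\tau\le h)=\int_0^{v_*}\sum_i2p_i\,(-R'-K)(2p_iv)\prod_{m\ne i}R(2p_mv)\,dv.
$$

The terms containing $R'$ add up to $-\frac{d}{dv}\prod_mR(2p_mv)$. This product equals $1$ at $v=0$ and $0$ at $v=v_*$, so those terms integrate to $1$. Therefore

$$
\mathbf P(M_\tau>h)=\int_0^{v_*}\sum_i2p_i\,K(2p_iv)\prod_{m\ne i}R(2p_mv)\,dv. \tag{7}
$$

Substituting $2\beta v=hu$ turns this into

$$
h\int_0^1\big\{K(hu)R(bhu)+b\,K(bhu)R(hu)\big\}\,du,
$$

which is (1). ∎

## 5. The law at a fixed time

We use two classical facts about Bessel functions [12, Chapter XV and §7.21]. First, the zeros of $J_0$ are real and simple, and $(k-\frac14)\pi<j_k<(k-\frac18)\pi$. In particular, none is a multiple of $\pi$. Second, for $n=0,1$, as $|w|\to\infty$ with $\operatorname{Re}w\ge0$,

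$$
J_n(w)=\sqrt{\frac2{\pi w}}\Big(\cos\Big(w-\frac{n\pi}2-\frac\pi4\Big)+O\big(e^{|\operatorname{Im}w|}/|w|\big)\Big). \tag{8}
$$

**Proof of part (b).** Put $s=2t/h^2$ and $G(s)=\mathbf P(M_t>h)$. The function $G$ is bounded and nondecreasing. With $\zeta=x^2$, the left side of (1) is $\zeta\int_0^\infty e^{-\zeta s}G(s)\,ds$. So the Laplace transform of $G$ is

$$
\Phi(\zeta)=-\frac{2S(w)}{w\sin^2w\;J_0(w)},\qquad \zeta=-w^2.
$$

The right side is even in $w$, so $\Phi$ is meromorphic in $\zeta$. Its poles lie among $0$, $-j_k^2$ and $-\pi^2k^2$.

*The contour.* The half-circles $|w|=(n+\frac14)\pi$, $\operatorname{Re}w\ge0$, stay at distance at least $\pi/4$ from the zeros of $\sin w$ and of $\cos(w-\pi/4)$. By (8), for some $\delta>0$ and all large integers $n$, we have on them

$$
|\sin^2w\;J_0(w)|\ge\delta\,|w|^{-1/2}e^{3|\operatorname{Im}w|}.
$$

Also $|S(w)|\le e^{2|\operatorname{Im}w|}$, because $|\sin w|$ and $|J_0(w)|$ are at most $e^{|\operatorname{Im}w|}$. Hence $\Phi\to0$ uniformly on the circles $|\zeta|=(n+\frac14)^2\pi^2$.

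Apply the Laplace inversion formula for functions of bounded variation [13, Chapter II, §7]. Jordan's lemma lets us close the contour to the left along these circles, giving

$$
\tfrac12\big(G(s+)+G(s-)\big)=\sum\operatorname{Res}\,e^{s\zeta}\Phi(\zeta). \tag{9}
$$

*The residues.* Since $S(w)\sim w/2$ as $w\to0$, the residue at $\zeta=0$ is $1$. At the other poles use $w$ as the local coordinate:

$$
e^{s\zeta}\Phi(\zeta)\,d\zeta=\frac{4S(w)e^{-sw^2}}{\sin^2w\;J_0(w)}\,dw.
$$

We have $J_0'=-J_1$, and $1/\sin^2w=(w-\pi k)^{-2}+O(1)$ near $\pi k$. So the right side of (9) is

$$
1-4\sum_{k\ge1}\frac{S(j_k)e^{-sj_k^2}}{\sin^2j_k\;J_1(j_k)}
+4\sum_{k\ge1}\frac{d}{dw}\bigg[\frac{S(w)e^{-sw^2}}{J_0(w)}\bigg]_{w=\pi k}. \tag{10}
$$

To compute $S'$, write

$$
2wS(w)=\int_0^w\big\{\sin(w-bu)J_0(u)+b\sin(w-u)J_0(bu)\big\}\,du.
$$

Differentiation gives

$$
S'(w)=\frac{\sin((1-b)w)\,J_0(w)}{2w}+C(w)-\frac{S(w)}w.
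$$

Since $1-b=2-1/\beta$, the derivative in (10) equals $-A(\pi k)e^{-s\pi^2k^2}$. Thus (10) is $1$ minus the right side of (2).

*Convergence.* On the real line, $S$, $C$ and $J_1$ are bounded. Moreover $|\sin j_k|\ge\sin(\pi/8)$, and by (8) both $|J_1(j_k)|$ and $|J_0(\pi k)|$ are of order $k^{-1/2}$. The coefficients in (2) therefore grow at most polynomially, and both series converge absolutely and locally uniformly in $s>0$.

Consequently the left side of (9) is continuous. Since $G$ is monotone, it has no jumps, and that left side equals $G(s)$. This proves (2). ∎

## 6. Complements

The proof of the theorem is complete, and nothing in this section is needed for it.

### The factor 2

For $1/2<\beta<1$, the series printed in the arXiv version of [3] equals the right side of (2) minus

$$
2\sum_{k\ge1}\frac{\sin((1-b)\pi k)}{\pi k}\,e^{-2\pi^2k^2t/h^2}.
$$

Recall that $\sum_{k\ge1}k^{-1}\sin k\theta=(\pi-\theta)/2$ for $0<\theta<2\pi$. By Abel summation, the displayed expression tends to $b$ as $t\downarrow0$. The printed series thus tends to $1-b$, whereas $\mathbf P(M_t\le h)\to1$.

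### The Ray–Knight description

Take $f_i=0$ in the proof of Lemma 1. By (4), the measure $\nu_{a,z}$ has mass $e^{-\sqrt{2\lambda}(z+a/2)}$, and its normalization has density $N_\infty/N_0$ with respect to $\mathbf Q_{a,z}$. By Girsanov's theorem, the normalized law is that of

$$
dZ_y=2\sqrt{Z_y}\,dB_y+\big(2\cdot\mathbf 1_{\{y<z\}}-2\sqrt{2\lambda}\,Z_y\big)\,dy. \tag{11}
$$

Identity (3) therefore says the following. Given $X_\tau=z>0$, the variable $v=\ell(\tau,0)$ is exponential with rate $\sqrt{2\lambda}$. Given $v$ as well, $\ell_1$ and $\ell_2$ are independent and start from $2\beta v$ and $2(1-\beta)v$. The first solves (11), and the second solves (11) with $z$ replaced by $0$. This recovers the description in [3, Theorem 3.1].

### Walsh's Brownian motion

According to [3], the problem arose from work on Brownian motion on a spider. Our argument gives the following formula for that process, which I have not seen stated.

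**Proposition.** *Let $X$ be Walsh's Brownian motion on $n$ rays with probabilities $p_1,\dots,p_n>0$, started at the origin. Let $\ell_i$ be its occupation density on ray $i$ at time $\tau$. Given $h_1,\dots,h_n>0$, let $R_i,K_i$ be the functions $R,K$ with $h=h_i$, and put $v_*=\min_ih_i/(2p_i)$. Then*

$$
\mathbf P(\sup\ell_i>h_i\text{ for some }i)=\int_0^{v_*}\sum_{i=1}^n2p_i\,K_i(2p_iv)\prod_{m\ne i}R_m(2p_mv)\,dv.
$$

*Proof.* Let $g_i$ now denote the restriction of $g$ to ray $i$. The process equal to $|X|$ on ray $i$ and to $-|X|$ elsewhere is a skew Brownian motion with parameter $p_i$. So $\ell_i$ exists and belongs to $\Omega$, by (A). Statement (B), with the sum taken over all rays, follows from the Itô formula of Freidlin and Sheu [5].

These are the only properties of $X$ used in Lemma 1, so (3) holds with $n$ indices. Take $\kappa=1$ and $F_i(\omega)=\mathbf 1_{\{\sup\omega\le h_i\}}$, and apply Lemma 2. As in the proof of (7), the terms containing the $R_i'$ add up to $-\frac d{dv}\prod_mR_m(2p_mv)$ and integrate to $1$. ∎
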